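\documentclass{amsart}

\usepackage{amssymb, amsmath}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Mp}{\operatorname{Mp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\smallmat}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}
\def\A{\mathbb{A}}
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\V{\mathbb{V}}
\def\W{\mathbb{W}}
\def\X{\mathbb{X}}
\def\Y{\mathbb{Y}}
\def\calP{\mathcal{P}}
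\def\calS{\mathcal{S}}
\def\calK{\mathcal{K}}
\def\calO{\mathcal{O}}
\def\bZ{\mathbf{Z}}
\def\bz{\mathbf{z}}

\begin{document}

\title[Gross-Kohnen-Zagier]{The $\Lambda$-adic Gross-Kohnen-Zagier theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Gross-Kohnen-Zagier theorem for $p$-adic families on Shimura curves over totally real fields. More generally, we show that special cycles with coefficients on orthogonal Shimura varieties are modular in continuous \'etale cohomology, both in fixed weight and in $p$-adic families.
\end{abstract}

\maketitle

\section{Introduction}

Kudla's program predicts that theta lifts have arithmetic counterparts, whose Fourier coefficients are algebraic cycles instead of periods. The prototype is the theorem of Gross, Kohnen and Zagier \cite{GKZ}: the Heegner points of all discriminants on an elliptic curve lie on one line, and their positions are the coefficients of a form of weight $3/2$. We prove that this remains true in $p$-adic families, over any totally real field, and we extend it to groups of higher rank.

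For periods, such a theory is available. Stevens \cite{St} interpolated the Shintani lifting along a Hida family, and Longo and Nicole \cite{LN1} did so for indefinite quaternion algebras over $\Q$. Heegner points also vary in families, by work of Howard \cite{Ho}, Fouquet \cite{Fo}, Disegni \cite{Di} and Jetchev--Loeffler--Zerbes \cite{JLZ}, but these constructions treat one CM field at a time. In \cite{LN2}, Longo and Nicole proposed to tie the different fields together through a family of Jacobi forms. Their comparison is made at classical points and rests on a conditional theorem of Xue \cite{Xu} in higher weight.

In fixed weight and with trivial coefficients, modularity in Chow groups is due to Borcherds \cite{Bo} and Yuan--Zhang--Zhang \cite{YZZ} for divisors, and to W.~Zhang and Bruinier--Westerholt-Raum \cite{BR} in any codimension over $\Q$. For Heegner cycles of higher weight, after work of Zemel \cite{Ze} and Qiu \cite{Qi}, modularity in the Chow group of Kuga--Sato varieties over modular curves is the subject of a recent preprint of Du \cite{Du}. For general coefficients on general orthogonal Shimura varieties, the known result is that of Funke and Millson \cite{FM} in Betti cohomology (see also \cite{Liu}, and \cite{Iu} for a $\Lambda$-adic variant on Picard surfaces). It gives no information on the cycles which contribute to Selmer groups, since these are homologically trivial.

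In this paper we work on an orthogonal Shimura variety of dimension $n$ over a totally real field $F$, with any level and any prime $p$. We show that the Funke--Millson series of codimension $r$ cycles is a cusp form with values in continuous \'etale cohomology, as soon as the highest weight of the coefficients has $r$ non-zero entries at the indefinite place (Theorem \ref{thm-mod}). When $n=2r-1$, it follows that the Abel--Jacobi classes attached to a tempered representation of $\SO(2r+1)$ of regular weight are all multiples of one class (Theorem \ref{thm-GKZ}). Our main result, Theorem \ref{main}, constructs big Abel--Jacobi classes over weight space and proves both statements for them. It makes no assumption of ordinarity.

Several ideas are borrowed. Enlarging the quadratic space and dividing by a theta series is the method of \cite{YZZ}. Kudla \cite{Ku2} extended it to higher codimension, with an argument of Bruinier, assuming the Bloch--Beilinson conjecture. Here the coefficients kill both the improper intersections and all the cohomology below degree $2r$, which gives an unconditional statement. The use of multiplicity one follows \cite{YZZ} and Disegni's theta cycles \cite{Di2}, and our interpolation kernel generalizes that of \cite{St} and \cite{LN1}.

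To illustrate the main result, take $r=1$. Let $B$ be a quaternion algebra over $F$ which is split at exactly one real place and at the places above $p$; the algebra $\mathrm M_2(\Q)$ is allowed. Let $\mathbf f$ be a cuspidal $p$-adic family of eigenforms on $B^\times/F^\times$, with coefficients in a domain $R$ with fraction field $\calK$. Let $\V$ be its Galois representation, realized in the \'etale cohomology of the Shimura curve with coefficients in distributions (see \S\ref{sec-curves}). An element of $B$ of trace zero and totally positive norm $\xi$ determines points with complex multiplication by $F(\sqrt{-\xi})$. Weighting these points by a Schwartz function $\varphi$ away from $p$, we obtain a big Heegner class
\[\bZ(\xi,\varphi)\in H^1\bigl(G_F,\Hom_R(\V,\calK)\bigr)\]
which interpolates the Abel--Jacobi images of Heegner cycles. In the following diagram the horizontal arrows are specialization at an arithmetic point $\nu$, and the dotted arrows are the subject of this paper:
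\[\xymatrix@C=4em{
\mathbf f\ar@{|->}[r]\ar@{|->}[d]& f_\nu\ar@{|->}[d]\\
\{\text{big Heegner classes}\}\ar@{|->}[r]\ar@{|..>}[d]_{\Lambda\text{-adic GKZ}}&\{\text{Heegner classes}\}\ar@{|..>}[d]^{\text{GKZ}}\\
\Theta\ar@{|->}[r]&\Theta(\nu)}\]

\begin{thm}\label{thm-intro}
There are a class $\bz\in H^1(G_F,\Hom_R(\V,\calK))$ and, for each $\varphi$, a series $\Theta_\varphi=\sum_{\xi}a_\xi(\varphi)q^\xi$ with coefficients in $R$ such that
\[\bZ(\xi,\varphi)=a_\xi(\varphi)\cdot\bz\qquad\text{for all $\xi$ and all $\varphi$.}\]
Whenever $f_\nu$ is a cusp form of weight $(2k_\sigma)_\sigma\neq(2,\dots,2)$, the series $\Theta_\varphi(\nu)$ is a Hilbert cusp form of weight $(k_\sigma+1/2)_\sigma$ in the Shimura--Waldspurger lift of $f_\nu$.

Suppose moreover that one such form $f_{\nu_0}$ is unramified above $p$ with algebraic weight character, that $\V$ specializes isomorphically onto its Galois representation, and that one of its Heegner classes is non-zero. Then $\bz\neq0$, and we may arrange that $\Theta_\varphi(\nu_0)\neq0$ for some $\varphi$.
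\end{thm}

\section{Special cycles and Fourier coefficients of Hilbert-Siegel modular forms}\label{sec2}

We lift the theorem of Funke and Millson from Betti cohomology to continuous \'etale cohomology, and then restate it in terms of Galois extensions. It is in this last form that it can be interpolated.

Let $F$ be a totally real field. The letter $\sigma$ runs over its real embeddings, and we regard $F$ as a subfield of $\C$ through one of them, $\sigma_0$. Fix a prime $p$ and an isomorphism $\bar\Q_p\simeq\C$. We write $G_F$ for the absolute Galois group, $\bar X$ for the base change of an $F$-scheme $X$ to $\bar\Q$, and $S(\cdot)$ for locally constant functions with compact support. The cohomology of $F$-schemes is continuous \'etale cohomology \cite{Ja}.

\subsection{The Funke-Millson lifting}\label{sec-FM}

Let $(V,Q)$ be a quadratic space over $F$ of dimension $m=n+2$, with bilinear form $(\ ,\ )$. Assume that it has signature $(n,2)$ at $\sigma_0$ and is positive definite at the other real places. Fix $r\geq1$ with $2r\leq n+1$, and for $x\in V^r$ put $Q(x):=\frac12((x_i,x_j))_{i,j}$. Let $G:=\operatorname{Res}_{F/\Q}\SO(V)$, and let $\mathcal D$ be the space of oriented negative planes at $\sigma_0$. For a neat compact open subgroup $K\subseteq G(\A_f)$, the Shimura variety $X_K$ is smooth of dimension $n$ over $F$. The limit $X$ of the tower has complex points $G(\Q)\backslash\mathcal D\times G(\A_f)$. A continuous $p$-adic representation of $K$ defines a local system on $X_K$, which we denote by the same letter.

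For $T\in\Sym_r(F)$ totally positive definite, written $T>0$, set
\[Z_T:=\bigl\{([z,g],g^{-1}x)\ \big|\ x\in V^r,\ Q(x)=T,\ x\perp z\bigr\}\subseteq X\times V(\A_f)^r.\]
The quotient $Z_{T,K}:=Z_T/K$ is a disjoint union of Shimura varieties for the stabilizer $G_x$. Each of them is finite and unramified over $X_K$, of codimension $r$, and only finitely many lie over a given compact subset of $V(\A_f)^r$ (see \cite{Ku}). The set $Z_T$ is defined over $F$, with Galois acting trivially on $V(\A_f)^r$. For $n>r$ this is functoriality of canonical models. The case $n=r=1$ follows by enlarging $V$ and intersecting with $X\times V(\A_f)^r$.

Hence a continuous, compactly supported, $K$-equivariant function $s$ from $V(\A_f)^r$ to a representation $W$ is a section of $W$ over finitely many components of $Z_{T,K}$. The Gysin map sends it to a class $Z(T,s)\in H^{2r}(X_K,W(r))$.

A \emph{weight} is a collection of integers $\lambda=(\lambda_{\sigma,1}\geq\dots\geq\lambda_{\sigma,r}\geq0)_\sigma$. We call it \emph{positive} if $\lambda_{\sigma_0,r}>0$, and \emph{regular} if $\lambda_{\sigma_0,1}>\dots>\lambda_{\sigma_0,r}>0$. When $r=1$ we extend both words to every $\lambda\neq0$. Put $V_\sigma:=V\otimes_{F,\sigma}\C$. An \emph{isotropic frame} is a basis $e=(e_1,\dots,e_r)$ of a totally isotropic subspace. For $x\in\prod_\sigma V_\sigma^r$ and isotropic frames $e=(e_\sigma)_\sigma$, define
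\[\delta_k(x,e):=\det\bigl((x_i,e_j)\bigr)_{i,j\leq k},\qquad
\Delta_\lambda(x,e):=\prod_\sigma\prod_{k=1}^r\delta_k(x_\sigma,e_\sigma)^{\lambda_{\sigma,k}-\lambda_{\sigma,k+1}},\]
with $\lambda_{\sigma,r+1}:=0$. Let $\calP_\lambda$ be the span of the pluriharmonic polynomials $\Delta_\lambda(\cdot,e)$. These are highest weight vectors and form one orbit, so $\calP_\lambda$ is the irreducible representation of $G$ with highest weight $(\lambda_\sigma,0,\dots,0)_\sigma$. Let $W_\lambda$ be its dual and let $\ev_x\in W_\lambda$ be evaluation at $x$.

Let $N_\lambda$ be the space of regular functions $u$ on $\prod_\sigma\GL_r(\C)$ such that $u(ab)=\lambda(b)u(a)$ for $b$ upper triangular. It is irreducible under $\varrho_\lambda(g)u(a):=u({}^tga)$, and it is a line if $r=1$. The function $a\mapsto\ev_{xa}$ belongs to $W_\lambda\otimes N_\lambda$. If $\lambda$ is positive, then some $\delta_r$ divides $\Delta_\lambda$, so
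\begin{equation}\label{ev-zero}
\ev_{xa}=0\quad\text{whenever the components of $x\in V^r$ are linearly dependent.}
\end{equation}
For $\varphi\in S(V(\A_f)^r)$, the function $s(x):=\varphi(x)\cdot(a\mapsto\ev_{x_pa})$ defines a class
\[Z(T,\varphi)\in\mathcal H_\lambda(V)\otimes N_\lambda,\qquad\mathcal H_\lambda(V):=\varinjlim_KH^{2r}\bigl(X_K,W_\lambda(r)\bigr),\]
which is $G(\A_f)$-equivariant in $\varphi$. For $F=\Q$, $n=r=1$ and $\lambda=k-1$, these are the classes of weighted sums of Heegner cycles of weight $2k$ (cf.\ \cite{Ne}).

Let $\calS_\lambda(m)$ be the space of holomorphic Hilbert--Siegel cusp forms of genus $r$, weight $\varrho_\lambda\otimes\det^{m/2}$ and arbitrary congruence level. We write their expansions as $h=\sum_{T>0}a_T(h)q^T$, with $a_T(h)\in N_\lambda$. The metaplectic cover of $\Sp_{2r}(F)$ acts on this space by $h\mapsto h|\gamma^{-1}$. It is dense in the group $\Mp:=\Mp_{2r}(\A_{F,f})$, and the action extends to a smooth semisimple representation of $\Mp$. The group $\Mp$ also acts on $S(V(\A_f)^r)$, by the Weil representation $\omega$ attached to the standard additive character $\psi$.

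\begin{thm}[Funke--Millson]\label{thm-FM}
Let $\lambda$ be positive and let $\ell$ be a linear form on $\mathcal H_\lambda(V)$ which factors through $\varinjlim_KH^{2r}(\bar X_K,W_\lambda(r))$. Then
\[\Theta_\ell(\varphi):=\sum_{T>0}\ell\bigl(Z(T,\varphi)\bigr)q^T\]
belongs to $\calS_\lambda(m)$, and $\varphi\mapsto\Theta_\ell(\varphi)$ is $\Mp$-equivariant.
\end{thm}

\begin{rmk}
This is \cite[Theorem 1.1]{FM}, proved over totally real fields in the body of that paper. It identifies the generating series with the cohomology class of a theta series, and the equivariance is the transformation law of that theta series. In \cite{FM} one has $\lambda_\sigma=0$ for $\sigma\neq\sigma_0$. In general, the Gaussian at a definite place is multiplied by a pluriharmonic polynomial, which gives a holomorphic vector of the required weight \cite{KV}. The term indexed by $x$ is then multiplied by a parallel section, so the computation of the Fourier coefficients is unchanged; see also \cite[\S2]{Liu}.
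\end{rmk}

\subsection{Modularity in continuous \'etale cohomology}\label{sec-mod}

We shall remove the condition on $\ell$. Let $IH^i$ be the intersection cohomology of the Baily--Borel compactification of $X_K(\C)$, with coefficients in $W_\lambda$. By Zucker's conjecture (\cite{Lo}, \cite{SS}) and \cite{BC}, it is a sum of relative Lie algebra cohomology groups of unitary representations, and the compact factors of $G(\mathbb R)$ contribute only in degree $0$.

Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the complexified Lie algebra of $\SO(n,2)$, and let $W_0$ be the factor of $W_\lambda$ at $\sigma_0$. By \cite{VZ}, an irreducible unitary representation with non-zero $W_0$-cohomology comes from a $\theta$-stable parabolic subalgebra $\mathfrak l\oplus\mathfrak u$ such that $\dim W_0^{\mathfrak u}=1$, and its cohomology in degree $i$ is
\begin{equation}\label{VZ}
\Hom_{\mathfrak l\cap\mathfrak k}\Bigl({\textstyle\bigwedge}^{i-\dim(\mathfrak u\cap\mathfrak p)}(\mathfrak l\cap\mathfrak p),\C\Bigr).
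\end{equation}

\begin{lem}\label{lem-van}
If $\lambda$ is positive and $n\geq4r$, then the map $H^{2r}(X_K,W_\lambda(r))\rightarrow H^{2r}(\bar X_K,W_\lambda(r))$ is injective.
\end{lem}

\begin{proof}
By the Hochschild--Serre spectral sequence, it is enough to show that $H^i(\bar X_K,W_\lambda)=0$ for $i<2r$. The boundary is empty or has codimension at least $n-1>i$, so this group equals $IH^i$. Suppose that it is non-zero, and let $\mathfrak l\oplus\mathfrak u$ contribute to it.

This parabolic is defined by an element $(h_0;h_1,\dots,h_{\lfloor n/2\rfloor})$ of a compact Cartan subalgebra. The non-compact roots are $\pm\varepsilon_0\pm\varepsilon_j$, together with $\pm\varepsilon_0$ if $n$ is odd. If $h_0\neq0$, then $\dim(\mathfrak u\cap\mathfrak p)\geq n/2>i$, contrary to \eqref{VZ}. So $h_0=0$ and $\dim(\mathfrak u\cap\mathfrak p)=2s$, where $s$ is the number of non-zero $h_j$. Thus $s\leq r-1$. Now $\mathfrak l$ contains the semisimple algebra $\mathfrak{so}(m-2s)$, which acts trivially on the line $W_0^{\mathfrak u}$. Therefore $\lambda_{\sigma_0}$ has at most $s$ non-zero entries, and $\lambda_{\sigma_0,r}=0$.

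As $\lambda$ is positive, this forces $r=1$. Then $s=0$ and $\mathfrak l=\mathfrak g$, so \eqref{VZ} gives $i=0$. But $H^0(\bar X_K,W_\lambda)=0$ for $\lambda\neq0$, by Borel's density theorem.
\end{proof}

Let $U$ be a totally positive definite quadratic space over $F$, and put $V':=V\oplus U$. We mark with a prime the objects attached to $V'$. There is a morphism of towers $\iota:X\rightarrow X'$ over $F$. An isotropic frame $e$ of $V$ is also one of $V'$, and $\Delta_\lambda(x+u,e)=\Delta_\lambda(x,e)$. This gives an inclusion $\calP_\lambda\subseteq\calP'_\lambda$, whose transpose is a $G$-equivariant map $W'_\lambda\rightarrow W_\lambda$ taking $\ev_{x+u}$ to $\ev_x$. Composing it with $\iota^*$, we get a map $\res:\mathcal H_\lambda(V')\rightarrow\mathcal H_\lambda(V)$.

\begin{lem}\label{lem-pull}
If $\lambda$ is positive, then for $\varphi\in S(V(\A_f)^r)$ and $\eta\in S(U(\A_f)^r)$ we have
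\[\res Z'(T,\varphi\otimes\eta)=\sum_{u\in U^r,\ T-Q(u)>0}\eta(u)\,Z\bigl(T-Q(u),\varphi\bigr).\]
\end{lem}

\begin{proof}
Choose neat levels $K\subseteq K'$ fixing $\varphi\otimes\eta$. Let $s'$ be the section defining $Z'(T,\varphi\otimes\eta)$, and let $Z'$ be a finite union of components of $Z'_{T,K'}$ containing its support. Let $i:Y\rightarrow X_K$ be the base change of $Z'\rightarrow X'_{K'}$. The fundamental class of $Z'$ pulls back to a class $c\in H^{2r}(Y,i^!\Q_p(r))$, and
\[\iota^*Z'(T,\varphi\otimes\eta)=i_*\bigl(s'|_Y\cup c\bigr).\]
This is a sum over the connected components of $Y$.

A complex point of $Y$ is represented by $(z,g,x,u)$, with $z\in\mathcal D$, $g\in G(\A_f)$, $x\in V^r$, $u\in U^r$, $x\perp z$ and $Q(x)+Q(u)=T$. Both $u$ and the rank of $x$ are locally constant on $Y$. The image of $s'$ in $W_\lambda\otimes N_\lambda$ at this point is
\[\eta(u)\,\varphi(g^{-1}x)\cdot\bigl(a\mapsto g_p^{-1}\ev_{xa}\bigr).\]
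By \eqref{ev-zero}, the components on which $x$ has rank less than $r$ contribute nothing.

Suppose that $x$ has rank $r$. Then $Q(x)>0$, since $z^\perp$ is positive definite. The tangent space of $\mathcal D'$ at $z$ is identified with the complexification of the orthogonal complement of $z$, and that of $Z'$ is cut out by the forms $(\cdot,x_j+u_j)$. On the tangent space of $\mathcal D$ these restrict to the forms $(\cdot,x_j)$, which are independent. The intersection is therefore transversal, and $c$ is the fundamental class on these components. For fixed $u$ they are the components of $Z_{T-Q(u),K}$, and they contribute $\eta(u)Z(T-Q(u),\varphi)$.
\end{proof}

\begin{thm}\label{thm-mod}
Let $\lambda$ be positive. For every linear form $\ell$ on $\mathcal H_\lambda(V)$, the series $\Theta_\ell(\varphi)$ converges and belongs to $\calS_\lambda(m)$, and $\varphi\mapsto\Theta_\ell(\varphi)$ is $\Mp$-equivariant.
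\end{thm}

\begin{proof}
Take for $U$ the sum of $8r$ squares, and put $\ell':=\ell\circ\res$. By Lemma \ref{lem-van}, Theorem \ref{thm-FM} applies to $V'$ and $\ell'$. Lemma \ref{lem-pull} is the identity of formal series
\begin{equation}\label{product}
\Theta_{\ell'}(\varphi\otimes\eta)=\Theta_\ell(\varphi)\cdot\theta(\eta),\qquad\theta(\eta):=\sum_{u\in U^r}\eta(u)q^{Q(u)}.
\end{equation}
All these series are supported on totally positive semi-definite matrices in a lattice, so their products make sense. From \eqref{product} we get
\[\Theta_{\ell'}(\varphi\otimes\eta_1)\,\theta(\eta_2)=\Theta_{\ell'}(\varphi\otimes\eta_2)\,\theta(\eta_1),\]
in which every factor converges. Hence the meromorphic function $h(\varphi):=\Theta_{\ell'}(\varphi\otimes\eta)/\theta(\eta)$ is the same for all $\eta$ with $\theta(\eta)\neq0$.

The functions $\theta(\eta)$ have no common zero. Indeed, fix a point of the Siegel space and a lattice $L\subseteq U^r$. The function $\chi\mapsto\sum_{u\in L}\chi(u)q^{Q(u)}$ on the torus of unitary characters of $L$ is continuous and has non-zero Fourier coefficients. So it is non-zero at some $\chi$ of finite order, and we may take for $\eta$ the Schwartz function given by $\chi$ on $L$ and by zero elsewhere. Thus $h(\varphi)$ is holomorphic. The Weil representation of $V'$ is the tensor product of those of $V$ and $U$, so the transformation laws of $\Theta_{\ell'}$ and $\theta$ give
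\begin{equation}\label{equiv}
h(\varphi)|\gamma^{-1}=h\bigl(\omega(\gamma)\varphi\bigr)
\end{equation}
in weight $\varrho_\lambda\otimes\det^{m/2}$, for all $\gamma$ in the cover of $\Sp_{2r}(F)$.

Now let $\eta$ be the characteristic function of a lattice, so that $\theta(\eta)$ has constant term $1$. The Fourier expansion of $h(\varphi)$ is supported on semi-definite matrices. This follows from Koecher's principle or, if $F=\Q$ and $r=1$, from the boundedness of $h(\varphi)$ at infinity. Filtering by the trace, we see that $\theta(\eta)$ is not a zero divisor among formal series. So the expansion of $h(\varphi)$ is $\Theta_\ell(\varphi)$, by \eqref{product}. Finally, \eqref{equiv} shows that every translate of $h(\varphi)$ is supported on $T>0$, so $h(\varphi)$ is cuspidal.
\end{proof}

\subsection{Abel-Jacobi classes}\label{sec-AJ}

From now on $n=2r-1$, so that $V$ has dimension $2r+1$.

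\begin{lem}\label{lem-triv}
If $\lambda$ is regular, the image of $Z(T,\varphi)$ in $H^{2r}(\bar X_K,W_\lambda(r))\otimes N_\lambda$ is zero.
\end{lem}

\begin{proof}
If $r=1$, the group $H^2(\bar X_K,W_\lambda(1))$ is dual to $H^0_c(\bar X_K,\calP_\lambda)=0$. Let $r>1$. The highest weight of $W_0$ is orthogonal to no root, so $\dim W_0^{\mathfrak u}=1$ forces $\mathfrak l$ to be a compact Cartan subalgebra. By \eqref{VZ}, $IH^i=0$ for $i\neq n$. This settles the case where $X_K$ is compact. Otherwise $F=\Q$, and $W_\lambda$ comes from a polarized variation of rational Hodge structures of weight $0$. The Gysin map respects mixed Hodge structures, so our class lies in the part of weight $2r$ of $H^{2r}(X_K(\C),W_\lambda)$. This lowest weight part is the image of $IH^{2r}=0$, by \cite{PS}.
\end{proof}

Let $\lambda$ be regular and put
\[M_\lambda:=\varinjlim_KH^n_c(\bar X_K,\calP_\lambda)(r-1).\]
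By Lemma \ref{lem-triv}, $Z(T,\varphi)$ has an Abel--Jacobi image, which lies in the first Galois cohomology group of $H^n(\bar X_K,W_\lambda)(r)\otimes N_\lambda$. Fix a Haar measure on $G(\A_f)$, and multiply the Poincar\'e pairing at level $K$ by the volume of $K$. It becomes independent of the level and $G(\A_f)$-invariant. We obtain
\[\langle Z(T,\varphi),c\rangle\in N_\lambda\qquad\text{for }c\in H_1(G_F,M_\lambda),\]
where $H_1$ is the homology of the abstract group $G_F$. No information is lost in this way. For a representation $M$ over a field, the dual of $H_1(G_F,M)$ is the abstract cohomology group $H^1(G_F,M^\vee)$, and this contains the continuous one.

Suppose that $\pi\otimes M\subseteq M_\lambda$ is a subrepresentation of $G(\A_f)\times G_F$, with $\pi$ irreducible. For $f\in\pi$, write $Z(T,\varphi)_f\in N_\lambda\otimes H^1(G_F,M^\vee)$ for the class $c\mapsto\langle Z(T,\varphi),f\otimes c\rangle$.

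\begin{thm}\label{thm-GKZ}
Assume that $\pi_v$ is tempered for infinitely many places $v$. There are a class $z_\pi\in H^1(G_F,M^\vee)$ and a $G(\A_f)$-invariant, $\Mp$-equivariant map $\Xi:S(V(\A_f)^r)\otimes\pi\rightarrow\calS_\lambda(m)$ such that
\[Z(T,\varphi)_f=a_T\bigl(\Xi(\varphi\otimes f)\bigr)\otimes z_\pi\qquad\text{for all $T$, $\varphi$ and $f$.}\]
The image of $\Xi$ is either zero or the product $\tilde\pi$ of the local theta lifts of $\pi$.
\end{thm}

\begin{proof}
Let $c\in H_1(G_F,M)$. The form $\langle\cdot,f\otimes c\rangle$ is defined on homologically trivial classes; extend it to $\mathcal H_\lambda(V)$ in any way. By Theorem \ref{thm-mod}, the map
\[\Xi_c:\varphi\otimes f\longmapsto\sum_{T>0}\langle Z(T,\varphi),f\otimes c\rangle q^T\]
belongs to $E:=\Hom_{G(\A_f)\times\Mp}(\omega\otimes\pi,\calS_\lambda(m))$. It suffices to show that $\dim E\leq1$ and that non-zero elements of $E$ have image $\tilde\pi$, since we can then write $\Xi_c=z_\pi(c)\,\Xi$.

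Each $\pi_v$ has two extensions to $\mathrm O(V_v)=\SO(V_v)\times\{\pm1\}$. Their first occurrence indices add up to $2r+1$ by \cite{SZ}, so exactly one of them has a theta lift to $\Mp_{2r}(F_v)$. By Howe duality \cite{GT}, there is a unique irreducible $\tilde\pi_v$ admitting a non-zero invariant and equivariant map $\omega_v\otimes\pi_v\rightarrow\tilde\pi_v$, and this map is unique up to a scalar. Since $\calS_\lambda(m)$ is semisimple, $\dim E$ is at most the multiplicity of $\tilde\pi=\bigotimes_v\tilde\pi_v$ in $\calS_\lambda(m)$. This is the multiplicity, in the cuspidal spectrum of $\Mp_{2r}$, of the product of $\tilde\pi$ with a lowest weight module.

At almost all places, $\tilde\pi_v$ has the Satake parameter of $\pi_v$ up to a quadratic twist. So $\tilde\pi_v$ is tempered infinitely often. If $r=1$, this excludes elementary theta series, and the multiplicity is at most one by Waldspurger \cite{Wa1}. In general, Gan and Ichino \cite[\S1]{GI} decompose the discrete spectrum of $\Mp_{2r}$ according to Arthur parameters, and show that the part attached to a generic parameter is multiplicity free. A non-generic parameter is non-tempered at almost every place, so their result applies to $\tilde\pi$.
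\end{proof}

We close this section with the case $r=1$. Let $V$ be the space of trace zero elements of a quaternion algebra $B$ split at $\sigma_0$ and at no other real place, with $Q$ the reduced norm. Then $G(\Q)=B^\times/F^\times$. Let $\pi$ be the finite part of an infinite-dimensional cuspidal representation of weight $(2\lambda_\sigma+2)_\sigma$, with $\lambda\neq0$. It is tempered at almost all places, and $M:=\Hom_{G(\A_f)}(\pi,M_\lambda)$ is irreducible of dimension $2$ (\cite{Ca}, \cite{Ta}). We call the $Z(\xi,\varphi)_f$ the \emph{Heegner classes} of $\pi$. Let $\chi_{-\xi}$ be the quadratic character of $F(\sqrt{-\xi})$.

\begin{cor}\label{cor-L}
If $L(1/2,\pi\otimes\chi_{-\xi})=0$, then all the classes $Z(\xi,\varphi)_f$ vanish. Conversely, suppose that this value is non-zero, that every $\tilde\pi_v$ has a $\psi_\xi$-Whittaker model, and that $\pi$ has a non-zero Heegner class for some CM field. Then $Z(\xi,\varphi)_f\neq0$ for some $\varphi$ and $f$.
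\end{cor}

\begin{proof}
We may assume that $z_\pi$ and $\Xi$ are non-zero. The image of $\Xi$ is then a cuspidal representation whose Shimura lift with respect to $\psi_\xi$ is the Jacquet--Langlands transfer of $\pi\otimes\chi_{-\xi}$. By Waldspurger (\cite{Wa1}, \cite{Wa2}), its $\xi$-th Fourier coefficient is non-zero exactly when the local Whittaker models exist and the central value of this lift is non-zero.
\end{proof}

\section{The $\Lambda$-adic Gross-Kohnen-Zagier theorem}

The liftings of \cite{St} and \cite{LN1} integrate a measure-valued cohomology class over special cycles. In dimension $n=2r-1$ the analogous integrals vanish identically. This vanishing produces an extension of Galois modules, which is our big Abel--Jacobi class.

Fix a neat level $K=K^pK_p$ and give it volume $1$. Put $V_p:=V\otimes_\Q\Q_p$ and $\calO_p:=\calO_F\otimes\Z_p$, and let $\wp$ be the Jacobson radical of $\calO_p$.

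\subsection{Families of coefficients}\label{sec-coeff}

Let $R$ be a complete noetherian local domain of characteristic $0$, with finite residue field of characteristic $p$ and fraction field $\calK$.

\begin{dfn}\label{def-coeff}
A \emph{family of coefficients} consists of a $K_p$-stable compact open set $\Y\subseteq V_p^r$, a profinite $R$-module $\D$ with a continuous action of $K_p$, and a continuous $K_p$-invariant map
\[J:\Y\times\D\longrightarrow R\]
which is $R$-linear in the second variable. A continuous homomorphism $\nu:R\rightarrow\bar\Q_p$ is \emph{arithmetic of weight $\lambda$} if $\Y$ has a finite partition into open sets, on each of which every function $x\mapsto\nu J(x,\mu)$ agrees with an element of $\calP_\lambda$. We write $\mathcal X^{\rm arith}$ for the set of arithmetic points of regular weight, and we require it to be Zariski dense in $\operatorname{Spec}R$.
\end{dfn}

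Here is the standard example. Let $L\subseteq V_p$ be an integral $\calO_p$-lattice, and let $e^0$ be an isotropic frame which is part of a basis of $L$. Suppose that $K_p$ preserves $L$ and preserves the flag of $e^0$ modulo $\wp$. Put
\[\X:=K_pe^0,\qquad\Y:=\{x\in L^r\mid\delta_k(x,e^0)\in\calO_p^\times\text{ for }1\leq k\leq r\}.\]
Every $\delta_k$ takes unit values on $\Y\times\X$. Given continuous characters $\kappa_k:\calO_p^\times\rightarrow R^\times$, let $\D$ be the module of $R$-valued measures on $\X$, and with $\delta_0:=1$ set
\begin{equation}\label{J}
J(x,\mu):=\int_\X\prod_{k=1}^r\kappa_k\Bigl(\frac{\delta_k(x,e)}{\delta_{k-1}(x,e)}\Bigr)\,d\mu(e).
\end{equation}
Suppose that $\nu\kappa_k(t)=\prod_\sigma\sigma(t)^{\lambda_{\sigma,k}}$ for $t$ near $1$. Then the integrand specializes to $\Delta_\lambda(x,e)$ times a locally constant function on the compact set $\Y\times\X$, so $\nu$ is arithmetic of weight $\lambda$. Such points are dense if $R$ is finite and torsion free over a component of $\Z_p[\![(\calO_p^\times)^r]\!]$. The same formula applies when $\D$ is the dual of a module of homogeneous functions, or of functions with a fixed radius of analyticity, which contains the integrands. In particular it applies to the profinite modules of distributions used for Coleman families in \cite{AIS}.

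Return to an arbitrary family of coefficients, and define
\[\W:=H^n_c(\bar X_K,\D)(r-1).\]
Cohomology with coefficients in $\D$ means the inverse limit over the finite quotients of $\D$. The groups in this limit are finite, so the usual long exact sequences hold. The $R$-module $\W$ carries commuting actions of $G_F$ and of the Hecke operators away from $p$.

Let $\nu\in\mathcal X^{\rm arith}$ have weight $\lambda$. We may assume that the partition in Definition \ref{def-coeff} consists of cosets of a $K_p$-stable lattice. Let $C\subseteq S(V_p^r)$ be the span of their characteristic functions $\varphi_1,\dots,\varphi_t$. An open subset of $V_p^r$ is Zariski dense in $\prod_\sigma V_\sigma^r$, so $\mu\mapsto\nu J(\cdot,\mu)$ is a well-defined map $\D\rightarrow C\otimes\calP_\lambda$. It is continuous and $K_p$-equivariant. It induces a Galois- and Hecke-equivariant \emph{specialization map}
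\[\rho_\nu:\W\longrightarrow H^n_c(\bar X_K,C\otimes\calP_\lambda)(r-1)=(C\otimes M_\lambda)^K\subseteq S(V_p^r)\otimes M_\lambda.\]

\subsection{Big special cycles}\label{sec-big}

Let $i:Z\rightarrow X_K$ be a finite union of components of $Z_{T,K}$. Let $\mathcal N$ be a local system on $X_K$, and let $s:i^*\mathcal N\rightarrow A$ be a morphism to a constant sheaf. Since $2\dim Z=n-1$, we have an exact sequence
\begin{multline}\label{exact}
H^{n-1}_c(\bar X_K,\mathcal N)\longrightarrow H_c^{n-1}(\bar Z,i^*\mathcal N)\\
\longrightarrow H^n_c\bigl(\bar X_K,[\mathcal N\rightarrow i_*i^*\mathcal N]\bigr)\longrightarrow H^n_c(\bar X_K,\mathcal N)\longrightarrow0.
\end{multline}
Composing $s$ with the trace gives a map $t_s:H_c^{n-1}(\bar Z,i^*\mathcal N)(r-1)\rightarrow A$. We say that $s$ is \emph{homologically trivial} if $t_s$ kills the image of the first arrow. In that case, twisting \eqref{exact} and pushing it out along $t_s$ gives an extension of $H^n_c(\bar X_K,\mathcal N)(r-1)$ by the trivial Galois module $A$. Hence we get a connecting map
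\[\partial_s:H_1\bigl(G_F,H^n_c(\bar X_K,\mathcal N)(r-1)\bigr)\longrightarrow A,\]
which is functorial in $(\mathcal N,A,s)$.

Suppose that $\mathcal N$ is finite-dimensional over $A=\bar\Q_p$. Then $s$ is homologically trivial exactly when $Z(T,s)$ vanishes on $\bar X_K$, and the above extension is the dual of the usual Abel--Jacobi extension. So $\partial_s=\langle Z(T,s),\cdot\rangle$ by \cite[\S9]{Ja2}, up to a universal sign which we absorb into $\partial_s$.

Now let $\varphi\in S(V(\A_f^p)^r)$ be invariant under $K^p$. The function $x\mapsto\varphi(x^p)J(x_p,\cdot)$, extended by zero for $x_p\notin\Y$, defines a morphism $\mathbf s:i^*\D\rightarrow R$ on finitely many components of $Z_{T,K}$. For $u\in N_\lambda$, we write $u^\flat\in\bar\Q_p$ for the value of $u$ at the identity.

\begin{lem}\label{lem-spec}
The morphism $\mathbf s$ is homologically trivial. Moreover, let $c\in H_1(G_F,\W)$ and $\nu\in\mathcal X^{\rm arith}$, and write $\rho_\nu(c)=\sum_j\varphi_j\otimes c_j$ with $c_j\in H_1(G_F,M_\lambda)$. Then
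\[\nu\bigl(\partial_{\mathbf s}(c)\bigr)=\sum_j\langle Z(T,\varphi\otimes\varphi_j),c_j\rangle^\flat.\]
\end{lem}

\begin{proof}
Let $(\varphi_j^\vee)$ be the basis of $C^\vee$ dual to $(\varphi_j)$. By the definition of $\rho_\nu$, the morphism $\nu\circ\mathbf s$ is the composite of $\D\rightarrow C\otimes\calP_\lambda$ with the section
\[s_\nu(x):=\varphi(x^p)\sum_j\varphi_j(x_p)\,\varphi_j^\vee\otimes\ev_{x_p}\]
of $C^\vee\otimes W_\lambda$. Pull back to a level which acts trivially on $C$. There
\begin{equation}\label{split}
Z(T,s_\nu)=\sum_j\varphi_j^\vee\otimes Z(T,\varphi\otimes\varphi_j)^\flat.
\end{equation}
Pull-back is injective on cohomology with $\bar\Q_p$-coefficients, so $s_\nu$ is homologically trivial by Lemma \ref{lem-triv}. Hence the values of $t_{\mathbf s}$ on the image of $H_c^{n-1}(\bar X_K,\D)$ are killed by every $\nu\in\mathcal X^{\rm arith}$. By density they are zero, which is the first assertion. Functoriality now gives $\nu\circ\partial_{\mathbf s}=\partial_{s_\nu}\circ\rho_\nu$, and the formula follows from \eqref{split}.
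\end{proof}

\begin{dfn}
The \emph{big special cycle} attached to $T$ and $\varphi$ is the $R$-linear form $\bZ(T,\varphi):=\partial_{\mathbf s}$ on $H_1(G_F,\W)$. The \emph{$\Lambda$-adic arithmetic theta lift} of $c\in H_1(G_F,\W)$ is the series
\[\Theta(\varphi,c):=\sum_{T>0}a_T(\varphi,c)q^T,\qquad a_T(\varphi,c):=\bZ(T,\varphi)(c)\in R.\]
\end{dfn}

Let $\V\subseteq\W$ be a $G_F$-stable $R$-submodule. By restriction, $\bZ(T,\varphi)$ defines an element
\[\bZ(T,\varphi)_\V\in\Hom_R\bigl(H_1(G_F,\V),\calK\bigr)=H^1\bigl(G_F,\Hom_R(\V,\calK)\bigr).\]
We say that $\nu\in\mathcal X^{\rm arith}$ is \emph{simple} for $\V$ if the restriction of $\rho_\nu$ to $\V$ is zero or has the form $w\otimes\jmath$. Here $\pi\otimes M\subseteq M_\lambda$ is as in Theorem \ref{thm-GKZ}, $w\in S(V_p^r)\otimes\pi$, and $\jmath:\V\rightarrow M$ is Galois-equivariant. We call $\V$ an \emph{eigenfamily} if its simple points are Zariski dense.

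\subsection{Families on Shimura curves}\label{sec-curves}

In this subsection $r=1$, and $V$ is attached to a quaternion algebra $B$ as at the end of \S\ref{sec-AJ}. Assume that $B$ is split above $p$, and let $K_p$ be the image of the group of matrices in $\GL_2(\calO_p)$ which are upper triangular modulo $\wp$. Let $\Y$ be the set of matrices $x=\smallmat abc{-a}$ with $a,c\in\wp$ and $b\in\calO_p^\times$. Given a character $\kappa:\calO_p^\times\rightarrow R^\times$, let $\D$ be the module of measures on $\calO_p$ of weight $\kappa$, or one of its analytic variants. Pairing $x$ with the isotropic vectors $\smallmat y{-y^2}1{-y}$, we obtain as in \eqref{J} the kernel of \cite{St} and \cite{LN1}:
\[J(x,\mu)=\int_{\calO_p}\kappa(cy^2-2ay-b)\,d\mu(y).\]

By a \emph{cuspidal family} we mean a $G_F$-stable submodule $\V\subseteq\W$ with the following two properties.
\begin{enumerate}
\item The module $\V[1/p]$ is finitely generated over $R[1/p]$, of generic rank $2$.
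\item The spherical Hecke operators outside a finite set of places act on $\V$ by an $R$-valued character. For a dense set of $\nu\in\mathcal X^{\rm arith}$, called \emph{cuspidal points}, this character specializes to that of a representation $\pi$ as in Corollary \ref{cor-L}.
\end{enumerate}
These are the modules which the control theorems attach to Hida families (see \cite{LV} and \cite{Fo}) and to Coleman families (see \cite{AIS}), after the self-dual twist.

\begin{lem}\label{lem-simple}
Let $\V$ be a cuspidal family, and let $\nu$ be a cuspidal point at which $\V_\nu:=\V\otimes_{R,\nu}\bar\Q_p$ has dimension $2$. Then $\nu$ is simple; in particular, $\V$ is an eigenfamily. If moreover $\rho_\nu(\V)\neq0$, then $\jmath_*H_1(G_F,\V)$ spans $H_1(G_F,M)$.
\end{lem}

\begin{proof}
By strong multiplicity one, $\rho_\nu$ maps $\V$ into $S(V_p)\otimes\pi\otimes M$. Since $M$ is irreducible of dimension $2$, the space $\Hom_{G_F}(\V_\nu,M)$ has dimension at most one. So $\nu$ is simple. The condition $\dim\V_\nu=2$ holds on a non-empty open subset of $\operatorname{Spec}R$, so simple points are dense.

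If $\rho_\nu(\V)\neq0$, then $\jmath$ identifies $\V_\nu$ with $M$. Localize at the kernel of $\nu$. Then $\V$ becomes free, since its fibre dimension equals its generic rank. As $M$ has no coinvariants, Nakayama's lemma shows that the boundary map $\bigoplus_{g\in G_F}\V\rightarrow\V$ becomes surjective, and therefore split. So the formation of $1$-cycles commutes with specialization at $\nu$.
\end{proof}

The next result shows that the big classes detect the classical ones.

\begin{prop}\label{prop-nonzero}
Let $\nu$ be as in Lemma \ref{lem-simple}, with $\rho_\nu(\V)\neq0$. Assume that $\nu\kappa(t)=\prod_\sigma\sigma(t)^{\lambda_\sigma}$ for all $t\in\calO_p^\times$, and that $\pi$ is unramified above $p$. If $\pi$ has a non-zero Heegner class of index $\xi$, then
\[\nu\bigl(a_{t^2\xi}(\varphi,c)\bigr)\neq0\]
for some $t\in F^\times$, some $\varphi$ and some $c\in H_1(G_F,\V)$.
\end{prop}

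\begin{proof}
The hypothesis on $\nu\kappa$ gives $w=\mathbf 1_\Y\otimes f_0$, with $0\neq f_0\in\pi^K$. By Lemmas \ref{lem-spec} and \ref{lem-simple}, it is enough to find $t$ and $\varphi$ with $Z(t^2\xi,\varphi\otimes\mathbf 1_\Y)_{f_0}\neq0$.

Choose $x\in V$ with $Q(x)=\xi$. The class $Z(\xi,\phi)_f$ is $G(\A_f)$-invariant in $(\phi,f)$, and it depends only on the restriction of $\phi$ to the orbit of $x$. Also, $Z(t^2\xi,\phi)$ equals $\prod_\sigma\sigma(t)^{\lambda_\sigma}$ times $Z(\xi,\phi(t\,\cdot))$. By Theorem \ref{thm-GKZ} and Frobenius reciprocity, there is a non-zero $G_x(\A_f)$-invariant form $\ell$ on $\pi$ such that
\[Z(t^2\xi,\phi)_f=\prod_\sigma\sigma(t)^{\lambda_\sigma}\int_{G_x(\A_f)\backslash G(\A_f)}\phi(tg^{-1}x)\,\ell(gf)\,dg\cdot z_\pi.\]
By uniqueness of local toric forms, $\ell=\bigotimes_v\ell_v$. As $\varphi$ varies, the integrals away from $p$ span the dual of $(\pi^p)^{K^p}$, because $\pi^p$ is irreducible. The valuations of $t$ above $p$ can be chosen independently. So it suffices to show, for each $v\mid p$, that the local integrals against $\mathbf 1_{\Y_v}$ span the dual of the space of Iwahori-fixed vectors as $v(t)$ varies.

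That space has a basis formed by the spherical vectors at the two ends of the standard edge of the Bruhat--Tits tree. The torus $F_v(x)^\times$ acts transitively on the vertices at which $F_v(x)$ cuts out the order of conductor exponent $s$. Let $\ell_s$ be the value of $\ell_v$ on the spherical vector at such a vertex. For $v(t)$ large, the elements of $\Y_v$ of norm $t^2\xi$ form one Iwahori orbit, that of $\smallmat01{-t^2\xi}0$. The local integral is then a non-zero multiple of the form with coordinates $(\ell_s,\ell_{s-1})$, where $s$ is the conductor exponent of the order generated by $tx$. Every large $s$ occurs.

Let $q_v$ be the cardinality of the residue field and $a$ the eigenvalue of the adjacency operator. Let $\epsilon$ be $1$, $0$ or $-1$ according as $v$ is split, ramified or inert in $F(x)$. Then
\[a\ell_0=(1+\epsilon)\ell_0+(q_v-\epsilon)\ell_1,\qquad a\ell_s=\ell_{s-1}+q_v\ell_{s+1}\quad(s\geq1).\]
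In particular $\ell_0\neq0$. Suppose that the pairs $(\ell_s,\ell_{s-1})$ with $s$ large are all proportional. The recurrence is reversible, so $\ell_s=\beta^s\ell_0$ for all $s$, where $q_v\beta^2-a\beta+1=0$. The Ramanujan bound gives $|\beta|=q_v^{-1/2}$. But the first relation gives $(1-\beta)(1-\epsilon\beta)=0$, a contradiction.
\end{proof}

\subsection{The $\Lambda$-adic theorem}

We can now state the main result, for which we gather the notation. The Shimura variety $X_K$ has dimension $2r-1$ over the totally real field $F$. The triple $(\Y,\D,J)$ is a family of coefficients over $R$, and $\mathcal X^{\rm arith}$ is its set of arithmetic points of regular weight. The module $\W$ is $H_c^{2r-1}(\bar X_K,\D)(r-1)$, and $\varphi$ runs over the $K^p$-invariant Schwartz functions away from $p$. Finally, $\bZ(T,\varphi)$ is the big special cycle, and $a_T(\varphi,c)$ is its value on $c$.

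\begin{thm}\label{main}
The series $\Theta(\varphi,c)=\sum_{T>0}a_T(\varphi,c)q^T$ have the following properties.
\begin{enumerate}
\item For every $c\in H_1(G_F,\W)$ and every $\nu\in\mathcal X^{\rm arith}$ of weight $\lambda$, there is a cusp form $h_\nu\in\calS_\lambda(2r+1)$ such that
\[\nu\bigl(a_T(\varphi,c)\bigr)=a_T(h_\nu)^\flat\qquad\text{for all $T$.}\]
Away from $p$, the form $h_\nu$ is fixed by the stabilizer of $\varphi$ in $\Mp$.
\item Let $\V\subseteq\W$ be an eigenfamily. There are $c_0\in H_1(G_F,\V)$ and a class $\bz\in H^1(G_F,\Hom_R(\V,\calK))$ such that
\[\bZ(T,\varphi)_\V=a_T(\varphi,c_0)\cdot\bz\qquad\text{for all $T$ and all $\varphi$.}\]
If these classes are not all zero, $c_0$ may be any element for which some $a_T(\varphi,c_0)$ is non-zero.
\end{enumerate}
\end{thm}

\begin{proof}
Write $\rho_\nu(c)=\sum_j\varphi_j\otimes c_j$, and extend $\langle\cdot,c_j\rangle$ to a linear form $\ell_j$ on $\mathcal H_\lambda(V)$. By Lemma \ref{lem-spec} and Theorem \ref{thm-mod}, the form $h_\nu:=\sum_j\Theta_{\ell_j}(\varphi\otimes\varphi_j)$ satisfies (1).

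For (2), let $\nu$ be a simple point and let $c\in H_1(G_F,\V)$. By Lemma \ref{lem-spec} and Theorem \ref{thm-GKZ}, either all the $\nu(a_T(\varphi,c))$ vanish, or
\[\nu\bigl(a_T(\varphi,c)\bigr)=a_T\bigl(\Xi(\varphi\otimes w)\bigr)^\flat\cdot z_\pi(\jmath_*c).\]
The first factor does not depend on $c$, and the second does not depend on $(T,\varphi)$. So $\nu$ kills
\[a_T(\varphi,c)\,a_{T_0}(\varphi_0,c_0)-a_T(\varphi,c_0)\,a_{T_0}(\varphi_0,c)\]
for all $T,T_0,\varphi,\varphi_0$ and all $c,c_0\in H_1(G_F,\V)$. Since simple points are dense, these elements of $R$ are zero.

If all the $\bZ(T,\varphi)_\V$ vanish, take $\bz=0$. Otherwise choose $T_0$, $\varphi_0$ and $c_0$ with $a_{T_0}(\varphi_0,c_0)\neq0$, and put $\bz:=a_{T_0}(\varphi_0,c_0)^{-1}\,\bZ(T_0,\varphi_0)_\V$.
\end{proof}

\begin{rmk}
We deduce Theorem \ref{thm-intro}. A cuspidal family $\V$ is an eigenfamily by Lemma \ref{lem-simple}, so Theorem \ref{main} applies, and we put $\Theta_\varphi:=\Theta(\varphi,c_0)$. A cuspidal point $\nu$ of weight $(2k_\sigma)_\sigma$ has $\lambda_\sigma=k_\sigma-1$, so $h_\nu$ has weight $(k_\sigma+1/2)_\sigma$. Since $\rho_\nu(\V)\subseteq S(V_p)\otimes\pi\otimes M$, Theorem \ref{thm-GKZ} shows that $h_\nu$ is zero or generates $\tilde\pi$. For the last assertion, choose $T_0$, $\varphi_0$ and $c_0$ by applying Proposition \ref{prop-nonzero} at $\nu_0$.
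\end{rmk}

\begin{rmk}
For $r>1$, Theorem \ref{thm-GKZ} and part (2) of Theorem \ref{main} use \cite{GI}, and hence Arthur's classification. Theorem \ref{thm-mod}, part (1) of Theorem \ref{main} and all the statements about Shimura curves are independent of it.
\end{rmk}

\begin{rmk}
We have not proved modularity in Chow groups. We also do not know when $z_\pi$ is non-zero; one expects this to happen exactly when $L(s,\pi)$ has a simple zero at the centre. Finally, our big Heegner classes are defined directly, for all CM fields at once, and we have not compared their normalization with that of \cite{Ho}.
\end{rmk}

\end{document}
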